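# Hardness of Counting Orderings: One Block of Prime Length at a Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arenas, Schild and Subercaseaux recently proved that seven kinds of orderings are #P-complete to count: perfect elimination orderings of split graphs, linear extensions of height-2 posets, linear extensions of N-free posets of height 3, peeling sequences of planar point sets, successive vertex orderings of bipartite graphs, $st$-numberings, and shellings of bipartite graphs. We give a much shorter proof of all seven results. Six of them rest on one observation. If $p$ consecutive positions, with $p$ prime, are filled by two groups of elements that do not interact, then the number of ways to fill them is a multiple of $p$. In our instances only one kind of block escapes this cancellation, so modulo $p$ the count obeys the recurrence for perfect matchings or for linear extensions. For peeling sequences, one determinant and one finite-difference formula suffice.

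## 1 Introduction

Since Valiant's work on the permanent [Val79], it has been known that counting can be #P-hard even when a single solution is easy to find. Orderings are a typical case: every poset has a linear extension, yet Brightwell and Winkler [BW91] showed that counting linear extensions is #P-complete. The gadgets in such a reduction create unwanted orderings, which must be cancelled by arithmetic on the oracle's answers. The two classical ways to do this are interpolation and counting modulo primes.

Arenas, Schild and Subercaseaux [ASS26] used interpolation to prove seven ordering problems #P-complete. They replace a gadget by $q$ copies, write the normalized count as a rational function of $q$, reconstruct that function, and take a limit at infinity or at a pole. For N-free posets and for shellings, the surviving orderings have unequal weights, which they sum using auxiliary random processes. Their proofs for successive vertex orderings and shellings need a second reduction to remove a prescribed root, and their geometric construction needs a five-case analysis of coordinates.

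In this paper we prove the same seven results, with the same restrictions on the instances, without any of these steps. We fix a prime $p$ and examine only the $p$ elements at one end of the ordering. Almost every choice of these elements contributes $0$ modulo $p$. Each remaining choice corresponds to an edge of a graph or to an extremal element of a poset, and induction finishes the proof. Peeling sequences get a separate short argument.

Several ingredients come from earlier work.

- Counting linear extensions modulo primes goes back to [BW91]. Soukup [Sou23, §4.2] observed that a disconnected block of prime length contributes nothing, and used this to bound the number of height-2 posets whose count is not divisible by $p$.
- Stachowiak [Sta97] encoded a poset by joining a copy of each $x$ to every $y\ge x$. Dittmer and Pak [DP20] padded each element to a group of size $p$ in their reduction to height 2. Our graph constructions follow this pattern.
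- From [ASS26] we take the use of anchors, the passage to $st$-numberings, and the two posets of Section 4. We specialize those posets to matchings and drop one family of copies from the N-free one.
- Our point sets use the stretched grid of Bukh, Matoušek and Nivasch [BMN11].

The new parts are the analysis of six problems by a single block, and the graphs of Section 6, which need no prescribed root.

### 1.1 Perfect Elimination Orderings: an Introductory Example

A vertex is *simplicial* if its neighbors form a clique. A *perfect elimination ordering* deletes all vertices of a graph one at a time, each being simplicial when it is deleted. Let $\mathrm{peo}(G)$ be the number of such orderings. A graph is *split* if its vertices can be partitioned into a clique and an independent set.

**Theorem 1.1.** *Computing $\mathrm{peo}(G)$ is #P-complete, even for split graphs.*

We reduce from computing the number $e(P)$ of linear extensions of a poset $P$. This is #P-hard by [BW91], or by the independent proof in Section 4. We have $e(\varnothing)=1$ and, for nonempty $P$,

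$$
e(P)=\sum_{y\text{ minimal}}e(P-y)=\sum_{y\text{ maximal}}e(P-y). \tag{1}
$$

The encoding of posets by split graphs is due to Cardinal, Doignon and Merckx [CDM17], and anchors were added in [ASS26]. For a prime $p$, define the split graph $S_p(P)$ as follows.

1. The clique consists of the elements of $P$, called *hubs*, and two further vertices, called *anchors*.
2. The independent set consists of $p-1$ *satellites* for each $x\in P$. Each satellite of $x$ is adjacent exactly to the hubs $y\ge x$.

**Proposition 1.2.** *If $|P|=n$, then $\mathrm{peo}(S_p(P))\equiv 2(-1)^n e(P)\pmod p$.*

*Proof.* We use induction on $n$. For $n=0$ the graph is a single edge and the count is $2$. For $n\ge1$, group the orderings by the set $B$ of the first $p$ deleted vertices. This set contributes $c(B)\cdot\mathrm{peo}(S_p(P)-B)$, where $c(B)$ is the number of orders in which $B$ can be deleted first.

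Satellites and anchors are always simplicial. So if $B$ contains no hub, then $c(B)=p!\equiv0$.

Suppose that $B$ contains a hub $y$ and $c(B)>0$. When $y$ is deleted, at most one of its satellites remains, since they are pairwise nonadjacent. Thus $B$ contains $y$ and at least $p-2$ satellites, which leaves room for at most one anchor. Some anchor is therefore still present when $y$ is deleted. It is adjacent to $y$ and to no satellite, so all satellites adjacent to $y$ were deleted before $y$. There are $p-1$ of these for each $x\le y$. Hence $y$ is minimal, $B$ consists of $y$ and its own satellites, and $y$ is deleted last.

Conversely, for each minimal $y$ this set has $c(B)=(p-1)!\equiv-1$ by Wilson's theorem, and deleting it leaves $S_p(P-y)$. Therefore

$$
\mathrm{peo}(S_p(P))\equiv-\sum_{y\text{ minimal}}\mathrm{peo}(S_p(P-y)),
$$

and (1) completes the induction. ∎

One oracle call thus gives $e(P)$ modulo any odd prime $p$. The Chinese Remainder Theorem (Lemma 2.3) recovers $e(P)$ and proves Theorem 1.1.

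### 1.2 Problems and Results

All theorems in this paper are statements from [ASS26]; our contribution is the proofs. Hardness is always under polynomial-time Turing reductions. Membership in #P holds in every case, because an ordering can be checked in polynomial time.

The *height* of a poset is the size of its largest chain. Dittmer and Pak [DP20] proved hardness at height 2 by a reduction from general posets. Like the proof in [ASS26], ours does not depend on [BW91].

**Theorem 1.3.** *Computing $e(P)$ is #P-complete, even for posets of height 2.*

A poset is *N-free* if its Hasse diagram has no induced N, that is, no four elements such that $a$ covers $c$ and $d$, while $b$ covers $d$ but not $c$. Felsner and Manneville [FM15] conjectured that counting is hard on this class. We obtain the next result by the same argument as the previous one.

**Theorem 1.4.** *Computing $e(P)$ is #P-complete, even for N-free posets of height 3.*

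Let $Z\subseteq\mathbb Q^2$ be finite and in *general position*, meaning that no three points are collinear. A *peeling sequence* removes the points one at a time, always taking a vertex of the convex hull of what remains. Dumitrescu and Tóth [DT22] studied how small the number $\mathrm{peel}(Z)$ of these sequences can be. Its complexity was a question of Eppstein, answered in [ASS26].

**Theorem 1.5.** *Computing $\mathrm{peel}(Z)$ is #P-complete.*

A *successive vertex ordering* (SVO) of a graph lists the vertices so that each one after the first has an earlier neighbor. An *$st$-numbering* starts with $s$, ends with $t$, and gives every other vertex both an earlier and a later neighbor.

**Theorem 1.6.** *Counting SVOs is #P-complete, even for bipartite graphs.*

**Corollary 1.7.** *Counting the $st$-numberings of a graph with given vertices $s,t$ is #P-complete.*

A *shelling* of a graph lists the edges so that each one after the first shares an endpoint with an earlier edge. Gao and Peng [GP21] counted shellings of complete bipartite graphs and of trees.

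**Theorem 1.8.** *Counting shellings is #P-complete, even for bipartite graphs.*

**Organization of the Paper.** Section 2 lists the results we use, and Section 3 states the cancellation lemma. Section 4 treats the two classes of posets, Section 5 treats peeling sequences, and Section 6 treats SVOs, $st$-numberings and shellings. Section 7 concludes.

## 2 Preliminaries

We write $[N]=\{1,\dots,N\}$. Congruences are modulo the prime $p$, and graphs are simple. A subset $B$ of a poset is an *up-set* if $x\in B$ and $x\le y$ imply $y\in B$. It is *connected* if its comparability graph is connected.

We cite two hardness results. The second is used only for peeling sequences, where it is also the starting point in [ASS26].

**Fact 2.1** [Val79]. *Computing the number $\mathrm{pm}(G)$ of perfect matchings of a graph is #P-hard.*

**Fact 2.2** [DP18, Theorems 1.3 and 1.4, Lemma 3.1]. *Let $P\subseteq[n]^2$ have one point in each row and each column, and order it coordinatewise. Computing $e(P)$ from this point set is #P-hard.*

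Our modular reductions all end with the following standard step.

**Lemma 2.3.** *An integer $0\le F<2^k$ can be computed in time polynomial in $k+L$ from its residues modulo the first $k$ primes greater than $L$. These primes are bounded by a polynomial in $k+L$.*

*Proof.* They are among the first $k+L$ primes, and the $j$-th prime is $O(j\log j)$ by Chebyshev's estimate. Their product is at least $2^k$, so the Chinese Remainder Theorem applies. ∎

Both $e(P)$ and $\mathrm{pm}(G)$ have polynomially many bits. It therefore suffices to find their residues modulo each prime $p$ above a polynomial threshold, in time polynomial in $p$ and the input size.

## 3 Proof Strategy

Linear extensions, SVOs and shellings have a common form. There is a ground set $X$, and a rule that decides whether an element is *available*, given only the set of elements already placed. An ordering is *valid* if every element is available at its turn.

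For disjoint $A,B\subseteq X$, let $c(A,B)$ be the number of valid ways to order $B$ once $A$ has been placed, and put $c(A)=c(\varnothing,A)$. Suppose $|X|\ge p$. Grouping the valid orderings by their last $p$ elements gives

$$
c(X)=\sum_{B\subseteq X,\ |B|=p}c(A)\,c(A,B),\qquad\text{where }A=X\setminus B. \tag{2}
$$

We call each such $B$ a *block*, and say that it *survives* if its term is not divisible by $p$. In that case $A$ has at least one valid ordering.

A block *splits* if it is the disjoint union of nonempty parts $B_1,B_2$ such that, once $A$ is placed, availability in either part does not depend on which elements of the other part have been placed. An element $z$ is *loose* if the block splits into $\{z\}$ and the rest.

**Lemma 3.1.** *A block that splits does not survive. In particular, a surviving block has no loose element.*

*Proof.* The valid orderings of $B$ are exactly the shuffles of a valid ordering of $B_1$ with a valid ordering of $B_2$. Hence

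$$
c(A,B)=\binom p{|B_1|}\,c(A,B_1)\,c(A,B_2),
$$

and $p$ divides the binomial coefficient. ∎

For linear extensions this is the observation of [Sou23]: a surviving block is a connected up-set, and then $c(A,B)=e(B)$.

## 4 Linear Extensions of Height-2 and N-Free Posets

We reduce from counting perfect matchings. Let $G$ have $2h$ vertices and $m$ edges, where $m\ge h\ge1$; all other instances are trivial. Take a prime $p>9m$, let $t\in\{1,3\}$, and put $q=(p-t)/2$. The poset $Q_t$ is generated as follows.

1. Each vertex $v$ gives a *cluster* $C_v$ of $q$ pairwise incomparable elements.
2. Each edge $f=vw$ gives a *link* $T_f$ of $t$ elements. If $t=1$, the link is a single element $f$, which lies below all of $C_v\cup C_w$. If $t=3$, it consists of $f,f_v,f_w$, with $f<f_v<C_v$ and $f<f_w<C_w$.

The poset $Q_1$ has height 2, and $Q_3$ has height 3. In $Q_3$, two elements with a common upper cover have the form $f_v,g_v$, and the set of upper covers of each is $C_v$. So $Q_3$ is N-free.

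For an edge $f=vw$, let $B_f=T_f\cup C_v\cup C_w$. This is the set of elements $\ge f$, and it has size $p$. For a matching $M$, let $Q^M$ be obtained from $Q_t$ by deleting $B_f$ for every $f\in M$.

**Lemma 4.1.** *The connected up-sets of size $p$ in $Q^M$ are exactly the sets $B_f$ for which $f$ shares no vertex with an edge of $M$.*

*Proof.* These sets clearly qualify. Conversely, let $B$ be a connected up-set of size $p$. If $B$ meets a cluster, then by connectivity it contains an element below that cluster, so it contains the whole cluster. Thus $B$ consists of whole clusters and at most $3m$ link elements. Since $q+3m<p<3q$, it contains exactly two clusters, say $C_v$ and $C_w$.

Take a shortest path from $C_v$ to $C_w$ in the comparability graph of $B$. Its interior consists of link elements. Different links are incomparable, so the interior lies in a single link $T_f$, and $f=vw$. The path contains $f$, because for $t=3$ the elements $f_v$ and $f_w$ are incomparable and each lies below only one cluster. Hence $B\supseteq B_f$, and equality holds by size. As $C_v$ and $C_w$ lie in $Q^M$, the matching $M$ covers neither $v$ nor $w$. ∎

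Let $\beta=e(B_f)$, and let $\gamma$ be the number of linear extensions of $m-h$ disjoint links. Then

$$
\beta=\begin{cases}(p-1)!&\text{if }t=1,\\[2pt](p-1)!/(q+1)^2&\text{if }t=3,\end{cases}
\qquad\qquad
\gamma=\frac{(t(m-h))!}{t^{\,m-h}}.
$$

Indeed, in $B_f$ the element $f$ comes first, and for $t=3$ each of $f_v,f_w$ must come first in its own group of $q+1$ elements. In a union of links, each $f$ must come first among $t$ elements. Both $\beta$ and $\gamma$ divide $(p-1)!$, so neither is a multiple of $p$.

**Proposition 4.2.** $e(Q_t)\equiv h!\,\beta^h\gamma\cdot\mathrm{pm}(G)\pmod p$.

*Proof.* If $|M|<h$, then $Q^M$ has at least $p$ elements. By (2) and Lemmas 3.1 and 4.1,

$$
e(Q^M)\equiv\beta\sum_f e\big(Q^{M\cup\{f\}}\big),
$$

where $f$ ranges over the edges that extend $M$ to a larger matching. Apply this $h$ times, starting from $M=\varnothing$. Each perfect matching $M$ is reached in $h!$ orders. For each of them $Q^M$ consists of the $m-h$ unused links, so $e(Q^M)=\gamma$. ∎

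*Proof of Theorems 1.3 and 1.4.* The factor $h!\,\beta^h\gamma$ is known and invertible modulo $p$. One oracle call on $Q_1$, respectively $Q_3$, therefore gives $\mathrm{pm}(G)$ modulo $p$. Now apply Lemma 2.3 and Fact 2.1. ∎

## 5 Peeling Sequences

As in [ASS26], we surround a two-dimensional poset with two families of anchors. We place all points, including the anchors, on one stretched grid, so that peeling becomes a purely combinatorial process. The following lemma is a planar version of the description of convex hulls in [BMN11].

**Lemma 5.1.** *Take points of $[N]^2$, no two in the same row or column, and move each $(i,j)$ to $(i,(2N)^j)$. The resulting set is in general position. In any subset $S$ of it, a point $z$ fails to be a vertex of the convex hull exactly when $S$ contains a point higher than $z$, a point to the lower left of $z$, and a point to the lower right of $z$.*

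*Proof.* Let $c$ be the highest of three points $a,b,c$. Their orientation is the sign of

$$
y_c(x_b-x_a)+y_b(x_a-x_c)+y_a(x_c-x_b).
$$

The first term has absolute value at least $y_c$, and each of the others has absolute value less than $y_c/2$. So the points are not collinear, and $(a,b,c)$ is counterclockwise exactly when $a$ is left of $b$.

By Carathéodory's theorem, $z$ is not a hull vertex exactly when it lies inside a triangle $abc$ of other points of $S$. Name the corners so that $c$ is highest and $a$ is left of $b$. Then $z$ is inside exactly when it is lower than $c$ and the triples $(a,z,c)$, $(z,b,c)$ and $(a,b,z)$ are all counterclockwise.

By the rule above, the first two triples are counterclockwise exactly when $x_a<x_z<x_b$. In that case, apply the rule to the cyclic shift of $(a,b,z)$ that ends with its highest point. It shows that the third triple is counterclockwise exactly when $z$ is higher than both $a$ and $b$. ∎

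The next lemma isolates the orderings in which an anchor stays until the end. It is a finite-difference form of the anchor argument in [ASS26].

**Lemma 5.2.** *Let $|Y|=d$, and let $\mathcal V$ be a set of pairs $(\sigma,m)$, where $\sigma$ is an ordering of $Y$ and $0\le m\le d$. For $q\ge1$, consider the orderings of $Y$ together with $q$ anchors. Let $F(q)$ count those for which $(\sigma,m)\in\mathcal V$, where $\sigma$ is the induced ordering of $Y$ and $m$ is the number of elements of $Y$ before the last anchor. Then the number of $\sigma$ with $(\sigma,d)\in\mathcal V$ is*

$$
\sum_{i=0}^d(-1)^{d-i}\binom di\frac{F(i+1)}{(i+1)!}.
$$

*Proof.* A pair $(\sigma,m)$ contributes $q!\binom{q-1+m}{m}$ to $F(q)$: order the anchors, then shuffle all but the last with the first $m$ elements of $\sigma$. The binomial coefficient is a polynomial in $q$ of degree $m$ with leading coefficient $1/m!$. Its $d$-th finite difference is $1$ if $m=d$, and $0$ if $m<d$. ∎

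*Proof of Theorem 1.5.* Let $P\subseteq[n]^2$ be as in Fact 2.2. For $k,\ell\ge1$, put $N=n+k+\ell$ and take

- the *poset points* $(k+i,\ \ell+j)$ for $(i,j)\in P$,
- the *north anchors* $(i,\ N+1-i)$ for $i\in[k]$, and
- the *east anchors* $(k+n+j,\ j)$ for $j\in[\ell]$.

Stretch these points as in Lemma 5.1, and call the result $Z_{k,\ell}$.

No point lies to the lower left of a north anchor, or to the lower right of an east anchor. So anchors can be removed at any time. A poset point $z$ is blocked exactly when all three of the following hold:

1. some predecessor of $z$ in $P$ remains;
2. a north anchor remains, or a poset point higher than $z$ remains;
3. an east anchor remains, or a poset point to the lower right of $z$ remains.

Each family of anchors therefore matters only through the time at which its last member is removed. While both families are present, the removable poset points are exactly the minimal remaining ones.

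We apply Lemma 5.2 twice. First fix $k$, let $Y$ consist of the poset points and the north anchors, and let $F(\ell)=\mathrm{peel}(Z_{k,\ell})$. The lemma gives the number $F'(k)$ of ways to remove $Y$ while an east anchor stays in place. Next let $Y=P$, and apply the lemma to $F'$ with the north anchors. It gives the number of ways to remove the poset points while an anchor of each kind stays in place. This number is $e(P)$.

The queries use $k\le n+1$ and $\ell\le 2n+2$. Thus there are $O(n^2)$ queries, each with $O(n)$ points whose coordinates have $O(n\log n)$ bits. ∎

## 6 Successive Vertex Orderings and Shellings

Both reductions start from computing $e(P)$, which is #P-hard by Theorem 1.3, and both use the same graph. Let $|P|=n$, and let $p>(n+1)^2$ be an odd prime.

The graph $K(P)$ has vertices $s$ and $r$, and for each $x\in P$ a *hub* $x$ and a *satellite* $x'$. Its edges are

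$$
sr,\qquad rx'\ \ (x\in P),\qquad x'y\ \ (x\le y\text{ in }P).
$$

It is bipartite, with $r$ and the hubs on one side. For $n\ge1$ it has fewer than $p$ vertices and fewer than $p$ edges. We will attach new vertices of degree one, called *leaves*, to the hubs. This keeps the graph bipartite.

### 6.1 Successive Vertex Orderings

Let $G_p(P)$ be obtained from $K(P)$ by attaching $p-2$ leaves to every hub. It has $np+2$ vertices.

**Proposition 6.1.** *Modulo $p$, the number of SVOs of $G_p(P)$ is $2e(P)$, and the number that start with $s$ is $e(P)$.*

*Proof.* We use induction on $n$, with $p$ fixed. For $n=0$ the graph is the edge $sr$, and the two counts are $2$ and $1$. For $n\ge1$, the following argument applies to both counts.

Let $B$ be a surviving block in (2). Its complement $A$ is connected and has at least two vertices. A vertex of $B$ with no neighbor in $B$ would be loose, so there is no such vertex.

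Since $K(P)$ has fewer than $p$ vertices, $B$ contains a leaf, and hence also its hub $y$. By the connectivity of $A$, all leaves of $y$ lie in $B$. So $B$ consists of $y$, its $p-2$ leaves, and one more vertex $v$. This vertex must be adjacent to $y$, so it is a satellite.

Now $r\in A$, so $v$ is available throughout the block. If $y$ had a neighbor in $A$, then $y$ would also be available throughout, and $v$ would be loose. Hence $v$ is the only satellite adjacent to $y$. This means that $y$ is minimal and $v=y'$.

Conversely, let $y$ be minimal, and let $B$ consist of $y'$, $y$ and the leaves of $y$. Then $A$ induces $G_p(P-y)$. The block must be ordered as $y'$, then $y$, then the leaves, so $c(A,B)=(p-2)!\equiv1$ by Wilson's theorem. Both counts therefore satisfy the first recurrence in (1) modulo $p$. ∎

*Proof of Theorem 1.6 and Corollary 1.7.* The theorem follows from Proposition 6.1 and Lemma 2.3. For the corollary, add to $G_p(P)$ a vertex $t$ adjacent to all other vertices. Deleting $t$ is a bijection from the $st$-numberings of the new graph to the SVOs of $G_p(P)$ that start with $s$. So the same two statements apply. ∎

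### 6.2 Shellings

Let $H_p(P)$ be obtained from $K(P)$ by attaching leaves to every hub until its degree is $p-1$. It has $np+1$ edges.

**Proposition 6.2.** *Modulo $p$, the number of shellings of $H_p(P)$ is $e(P)$.*

*Proof.* We again use induction on $n$. For $n=0$ there is one edge and one shelling. For $n\ge1$, let $B$ be a surviving block of edges. Its complement $A$ is nonempty. Call a vertex *new* if it lies on no edge of $A$. Edges of $B$ can affect one another's availability only through a common new endpoint. Since no edge is loose, every edge of $B$ shares a new vertex with another edge of $B$.

Since $K(P)$ has fewer than $p$ edges, $B$ contains an edge from some hub $y$ to a leaf. The vertex $y$ must then be new. So $B$ consists of all $p-1$ edges at $y$ and one more edge $g$.

The edge $g$ shares a new vertex with an edge at $y$. That vertex is neither $y$ nor a leaf, so it is a satellite $x'$. All edges at $x'$ lie in $B$, so all of them except $g$ end at $y$. Hence $g=rx'$, and $y$ is the only hub adjacent to $x'$. This means that $x=y$ and $y$ is maximal.

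Conversely, let $y$ be maximal, and let $B$ consist of $ry'$ and the edges at $y$. Then $A$ is the edge set of $H_p(P-y)$. The edge $ry'$ is available throughout, and an ordering of $B$ is valid exactly when its first edge at $y$ is available at its turn. Let $j$ be the number of elements below $y$. There are two possibilities.

- The first edge at $y$ is one of the $j$ edges $x'y$ with $x<y$. Then $ry'$ may take any of the $p$ positions, which gives $jp\,(p-2)!$ orderings.
- The first edge at $y$ is $y'y$. Then $ry'$ must precede it, which gives $(p-2)!$ orderings.

Thus $c(A,B)=(jp+1)(p-2)!\equiv1$, and the count satisfies the second recurrence in (1) modulo $p$. ∎

Theorem 1.8 follows from Proposition 6.2 and Lemma 2.3.

## 7 Concluding Remarks

Six of the seven results follow from the hardness of counting perfect matchings by inspecting a single block of prime length. The seventh relies, as it does in [ASS26], on Fact 2.2, whose proof in [DP18] is computer-assisted. We do not know whether Lemma 3.1 can give a short proof of that fact as well. Our reductions do not preserve planarity, so they do not address the planar variants left open in [ASS26].
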